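\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Solv}{\mathrm{Solv}}
\newcommand{\Et}{\mathrm{E}(2)}
\newcommand{\SL}{\widehat{\mathrm{SL}}(2,\mathbb{R})}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Bach flow on homogeneous products: a short proof]{A Short Proof of the Classification of Bach Flow on Homogeneous Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
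Helliwell determined the long-time behavior of Bach flow on the product of a circle with a closed locally homogeneous three-manifold. We give a short proof. The five nonabelian Lie group geometries are governed by one planar system, which is read off from the Weyl energy. In the two hard cases, $\SL$ and $\Sp^3$, a single inequality shows that solutions approach an invariant line exponentially fast, and a first integral on that line then determines the limits. We also identify a hypothesis that the Gromov--Hausdorff statements require when the universal cover has a spherical factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ and $S$ denote the Bach tensor and the scalar curvature of a metric $g$ on a closed four-manifold $M$. Bach flow is the initial value problem
\begin{equation}\label{flow}
\partial_t g=B+\tfrac1{12}(\Delta S)g,\qquad g(0)=h,
\end{equation}
which has a unique short-time solution \cite{BH1,BH2}. Helliwell \cite{H} found its long-time behavior on Riemannian products $\Sp^1\times N$, where $N$ is a closed locally homogeneous three-manifold. The answer depends on the universal cover $\widehat N$, which is one of nine spaces. Our purpose is to give a much shorter proof of this classification.

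We say that the flow \emph{collapses to dimension $k$} if, as $t\to\infty$, the curvature tends to zero and, for each $p\in M$, the spaces $(M,g(t),p)$ converge in the pointed Gromov--Hausdorff topology to a flat space $\R^k/F$. Here $F\subset \mathrm O(k)$ is a finite group, trivial for $p$ in an open dense set.

\begin{Theorem}\label{main}
Let $(M,h)$ be $\Sp^1\times N$, or more generally a closed Riemannian manifold with universal cover $\widehat M=\R\times\widehat N$. Then Bach flow exists for all $t\ge0$, and
\begin{itemize}
\item for $\widehat N=\R^3$ and $\Hy^3$, it is static;
\item for $\widehat N=\Nil$, $\SL$, $\R\times\Sp^2$ and $\R\times\Hy^2$, it collapses to dimension two;
\item for $\widehat N=\Solv$, it collapses to dimension one;
\item for $\widehat N=\Et$, it converges smoothly to a flat metric;
\item for $\widehat N=\Sp^3$, let $h_{11}\le h_{22}\le h_{33}$ be the components of $h$ in a Milnor frame. There is a continuous function $\varphi\colon(0,1]\to(0,\frac14]$, independent of $h$, such that the flow collapses to dimension two, collapses to dimension three, or converges smoothly to a quotient of a round cylinder, according as $h_{11}/h_{33}$ is less than, equal to, or greater than $\varphi(h_{22}/h_{33})$.
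\end{itemize}
When $\widehat M$ is $\R\times\Sp^3$ or $\R^2\times\Sp^2$, the Gromov--Hausdorff limits in the collapsing cases are asserted under the assumption that $\pi_1(M)$ acts on the sphere through a finite group.
\end{Theorem}

The last assumption is automatic for $\Sp^1\times N$ with $\widehat N=\Sp^3$, and it holds for $\Sp^1\times\Sp^1\times\Sp^2$. It is not stated in \cite{H}, but the conclusion is false without it (Remark~\ref{twist}). The group $F$ accounts for base points on singular fibers. The limits of the individual components of the metric and of the curvature, also found in \cite{H}, need no assumption and are proved in Theorems~\ref{symthm}--\ref{simplethm}.

To our knowledge, the proof in \cite{H} is the only one in the literature. It computes the Bach tensor from the Laplacian of the Ricci tensor and then treats the groups one at a time. The case of $\SL$ uses four monotone quantities. The case of $\Sp^3$ uses two more, along with two comparison lemmas near the round metric and two integral estimates. Here the Bach tensor is obtained by differentiating one quartic polynomial, and the two groups are treated together. In a suitable time variable, $g_{22}/g_{33}$ tends to $1$ exponentially (Lemma~\ref{conv}). So a quantity that is conserved when $g_{22}=g_{33}$ has a positive limit along every solution off the threshold (Lemma~\ref{integral}). These two lemmas replace all the estimates just listed.

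Several ingredients come from earlier work. The monotonicity of $g_{22}/g_{33}$, the saddle point that produces the threshold, and an equivalent form of the conserved quantity for Berger metrics are all in \cite{H}. We reprove them, and use no result of that paper. What is new is the exponential rate and its use to carry the conserved quantity to general metrics. Our coordinates are those with which Glickenstein and Payne \cite{GP} unified the analysis of Ricci flow by Isenberg and Jackson \cite{IJ}. Restricting a functional to invariant metrics \cite{P} and comparing an equation with its autonomous limit \cite{Ma} are classical devices. Bach flow was studied on products of surfaces in \cite{DK}, on $\Sp^1\times\Solv$ in \cite{Ho}, and on nilpotent groups, by evolving structure constants, in \cite{T}. Griffin \cite{G} showed that the metric at the saddle point is an expanding gradient soliton.

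Section~\ref{sec2} treats the Weyl energy and long-time existence. Section~\ref{sec3} derives the planar system and gives a criterion for collapse, and Section~\ref{sec4} analyzes the system. Theorem~\ref{main} is proved in Section~\ref{sec5}. Section~\ref{sec6}, which the proof does not need, recovers the explicit formulas of \cite{H} and makes a comparison with Ricci flow.

\section{The Bach tensor and the Weyl energy}\label{sec2}

The Bach tensor is trace free and invariant under isometries. On a closed manifold it is $-\frac14$ times the $L^2$ gradient of $\int|W|^2\,d\mu$, where $|W|$ is the full tensor norm of the Weyl tensor (see \cite[4.76]{Be}; we normalize as in \cite{H}). Consider a curve of metrics on a closed manifold whose lifts are all invariant under one transitive group. The integrands in the first variation formula are then constant, so
\begin{equation}\label{var}
-4\langle B,\dot g\rangle=\big(|W|^2\big)^{\textstyle\cdot}+\tfrac12|W|^2\tr_g\dot g .
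\end{equation}

\begin{Proposition}\label{exist}
Let $(M,h)$ be closed, with homogeneous universal cover $\widehat M$. Then Bach flow exists for all $t\ge0$, satisfies $\partial_tg=B$, preserves the volume form, and lifts to metrics invariant under $\Isom(\widehat M,h)$.
\end{Proposition}

\begin{proof}
On the finite-dimensional cone of $\Isom(\widehat M,h)$-invariant metrics, $\partial_tg=B$ is an ordinary differential equation. Its solution descends to $M$, and it solves \eqref{flow} because $S$ is constant in space. It preserves the volume form because $\tr B=0$. By \eqref{var}, $\partial_t|W|^2=-4|B|^2$, so $\int_0^t|B|\le C\sqrt t$ by the Cauchy--Schwarz inequality. Hence $e^{-C\sqrt t}h\le g(t)\le e^{C\sqrt t}h$, and the solution cannot escape in finite time.
\end{proof}

In dimension four $|W|^2=|\mathrm{Rm}|^2-2|\Ric|^2+\frac13S^2$, and in dimension three $|\mathrm{Rm}|^2=4|\Ric|^2-S^2$. Thus, if $\widehat N$ has Ricci eigenvalues $r_1,r_2,r_3$, then on $\R\times\widehat N$
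\begin{equation}\label{weyl}
|W|^2=\tfrac23\sum_{i<j}(r_i-r_j)^2 .
\end{equation}
Also, the curvature of $\R\times\widehat N$ tends to zero whenever the $r_i$ do.

\section{Homogeneous spaces and their quotients}\label{sec3}

The space $\widehat N$ is either $\Hy^3$, $\R\times\Sp^2$ or $\R\times\Hy^2$, up to scale, or one of six simply connected unimodular Lie groups with a left-invariant metric. Each of these groups has a cocompact lattice. See \cite{IJ,Mi}.

\subsection{Structure constants and the Bach tensor}

By \cite[Section~4]{Mi}, each of the five nonabelian groups has an $h$-orthogonal left-invariant frame, called a Milnor frame, with $[e_j,e_k]=\eps_ie_i$ for $(i,j,k)$ a cyclic permutation of $(1,2,3)$:
\[
\begin{array}{c|ccccc}
\widehat N&\Nil&\Solv&\Et&\SL&\Sp^3\\ \hline
(\eps_1,\eps_2,\eps_3)&(0,0,1)&(0,-1,1)&(0,1,1)&(-1,1,1)&(1,1,1)
\end{array}
\]
Here $\Et$ denotes the universal cover of the group of rigid motions of the plane. For the first three groups our indices are a permutation of those in \cite{H}. After a signed permutation of the frame, we may assume that $h_{22}\le h_{33}$ in the last four cases, and also that $h_{11}\le h_{22}$ on $\Sp^3$. Let $e_0$ span the factor $\R$.

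For a diagonal metric $g$, the structure constants of the normalized frame and the Ricci eigenvalues are \cite[Theorem~4.3]{Mi}
\begin{equation}\label{ric}
\lambda_i=\frac{\eps_ig_{ii}}{\sqrt{g_{11}g_{22}g_{33}}},\qquad
r_i=\tfrac12\big(\lambda_i^2-(\lambda_j-\lambda_k)^2\big).
\end{equation}
Since $r_i-r_j=(\lambda_i-\lambda_j)(\lambda_i+\lambda_j-\lambda_k)$, equation \eqref{weyl} becomes $|W|^2=\frac43q(\lambda_1,\lambda_2,\lambda_3)$, where
\[
q(x,y,z)=x^2(x-y)(x-z)+y^2(y-x)(y-z)+z^2(z-x)(z-y).
\]

\begin{Proposition}\label{bach}
Bach flow keeps $g$ diagonal, and, with $q$ evaluated at $(\lambda_1,\lambda_2,\lambda_3)$,
\begin{equation}\label{ode}
\partial_t\log g_{00}=-\tfrac16q,\qquad
\partial_t\log g_{ii}=\tfrac12q-\tfrac13\lambda_i\partial_iq\quad(i=1,2,3).
\end{equation}
\end{Proposition}

\begin{proof}
Changing the sign of $e_0$, or of two of $e_1,e_2,e_3$, defines an automorphism that preserves every diagonal metric. It therefore preserves $B$, so $B$ is diagonal. Now apply \eqref{var} on a quotient by a lattice, varying one $\log g_{ii}$ at unit speed. Then $\tr_g\dot g=1$ and $\langle B,\dot g\rangle=B_{ii}/g_{ii}$. If $i=0$, then $\dot q=0$. Otherwise $\dot\lambda_j=(\delta_{ij}-\frac12)\lambda_j$, so $\dot q=\lambda_i\partial_iq-2q$ by Euler's identity.
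\end{proof}

Define
\[
u=\frac{\lambda_1}{\lambda_3}=\eps_1\frac{g_{11}}{g_{33}},\qquad
v=\frac{\lambda_2}{\lambda_3}=\eps_2\frac{g_{22}}{g_{33}},\qquad
\tau=\frac13\int_0^t\lambda_3^4\,dt,
\]
and let a prime denote $d/d\tau$. From $z\partial_zq=4z^4-3z^3(x+y)-z(x^3+y^3)+xyz(x+y+2z)$ and the symmetry of $q$, the value of $z\partial_zq-y\partial_yq$ at $(x,y,1)$ is $(1-y)P(x,y)$, where
\[
P(x,y)=2(1+y)(2-y+2y^2)-(3+2y+3y^2)x-x^3 .
\]
Subtracting the equations \eqref{ode} in pairs, we obtain the same system for all five groups:
\begin{gather}
u'=u(1-u)P(v,u),\qquad v'=v(1-v)P(u,v),\label{sys}\\
(\log g_{00})'=-\tfrac12q(u,v,1).\label{g00}
\end{gather}
If $(u,v)$ stays bounded, as it will in every case, then $\tau\to\infty$ as $t\to\infty$. Indeed, each $(\log g_{ii})'$ is a polynomial in $u$ and $v$. If $\tau$ were bounded, then $\log\lambda_3$ would be bounded too, and the integral defining $\tau$ would diverge.

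\subsection{Collapse of compact quotients}

Write $M=\Gamma\backslash\widehat M$. The following standard argument converts limits of components into Gromov--Hausdorff limits.

\begin{Lemma}\label{collapse}
Let $\pi\colon\widehat M\to X$ be a fiber bundle with connected fibers over a complete Riemannian manifold $(X,g_X)$ of dimension $k$. Suppose that the $g(t)$-orthogonal complement $\mathcal H$ of $\mathcal V=\ker d\pi$ does not depend on $t$, and that, uniformly as $t\to\infty$,
\[
g|_{\mathcal V}\le o(1)\,h|_{\mathcal V},\qquad g|_{\mathcal H}=(1+o(1))\,L(t)\,\pi^*g_X,\qquad L(t)\to\infty .
\]
Then $\Gamma$ preserves the metric $h|_{\mathcal V}+\pi^*g_X$ and acts isometrically on $X$. If its image $\bar\Gamma\subset\Isom(X)$ is discrete, then $(M,g(t),p)$ converges to $\R^k/F$, where $F\subset\bar\Gamma$ is the stabilizer of the projection of a lift of $p$.
\end{Lemma}

\begin{proof}
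The tensor $\pi^*g_X=\lim g/L$ is $\Gamma$-invariant, and so is its kernel $\mathcal V$. This gives the first assertion.

Let $\bar\Gamma$ be discrete, and let $x\mapsto\bar x$ be the induced map $M\to\bar\Gamma\backslash X$. Choose a compact set $K$ with $\Gamma K=\widehat M$. Only finitely many $\bar\Gamma$-translates of $\pi(K)$ meet $\pi(K)$. So any $x,y\in M$ with $\bar x=\bar y$ have lifts that lie in one fiber of $\pi$ and in a fixed compact set. These lifts are joined by a vertical path of uniformly bounded $h$-length, whose $g(t)$-length is therefore $o(1)$. Projecting paths to $X$, and lifting paths horizontally, now gives
\[
d_{g(t)}(x,y)=(1+o(1))\sqrt L\,d(\bar x,\bar y)+o(1)
\]
uniformly for all $x,y\in M$. The pointed limit is thus the tangent cone $\R^k/F$ of $\bar\Gamma\backslash X$ at $\bar p$.
\end{proof}

Discreteness will come from two classical facts about a discrete cocompact group $\Gamma$ of isometries. See \cite[Section~4]{Sc} for $M=\Sp^1\times N$, and \cite[Chapters~7--9]{Hi} and \cite{R} in general.
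\begin{itemize}
\item[(a)] If $\widehat N=\Nil$ or $\Solv$, then the left translations in $\Gamma$ form a subgroup of finite index. Its image is discrete in the quotient of $\R\times\widehat N$ by the center (for $\Nil$) or by the nilradical (for $\Solv$).
\item[(b)] For the model geometries $\R^2\times\Hy^2$ and $\R\times\SL$, the latter with $g_{22}=g_{33}$, the image of $\Gamma$ in $\Isom(\Hy^2)$ is discrete.
\end{itemize}

\section{The ordinary differential equations}\label{sec4}

The initial data for $\Et$, $\SL$ and $\Sp^3$ lie in
\[
D=\{(u,v)\colon u\le v\le1,\ v>0\},
\]
with $u=0$, $u<0$ and $u>0$ respectively. The polynomial $P(x,y)$ is decreasing in $x$, and
\begin{equation}\label{values}
P(y,y)=4-y,\qquad P(1,y)=y^2(4y-1),\qquad q(x,1,1)=x^2(1-x)^2 .
\end{equation}

\begin{Lemma}\label{conv}
A solution of \eqref{sys} that starts in $D$ stays in $D$ for all $\tau\ge0$, and $u$ keeps its sign. Moreover $1-v=O(e^{-3\tau})$, and $u$ converges to a limit $u_\infty\in\{0,\frac14,1\}$.
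\end{Lemma}

\begin{proof}
The lines $u=0$, $v=0$, $v=1$ and $u=v$ are invariant. If $u\le-1$, then $P(v,u)\le P(0,u)\le0$, so $u'\ge0$. Hence the solution is bounded and exists for all $\tau\ge0$. On $D$ we have
\[
P(u,v)\ge P(v,v)\ge3 .
\]
Therefore $(v^{-1}-1)'\le-3(v^{-1}-1)$, which gives $1-v=O(e^{-3\tau})$. By \eqref{values},
\[
u'=f(u)+O(e^{-3\tau}),\qquad\text{where}\quad f(u)=u^3(1-u)(4u-1).
\]
If $f(c)\ne0$, then for large $\tau$ the function $u$ can cross the level $c$ in only one direction. Such $c$ are dense, so $\liminf u=\limsup u$. Then $u'\to f(u_\infty)$, which forces $f(u_\infty)=0$.
\end{proof}

\begin{Lemma}\label{integral}
For a solution of \eqref{sys} and \eqref{g00} in $D$ with $u\ne0$ and $u_\infty\ne\frac14$, the quantity
\[
J=g_{00}^2\,\frac{|4u-1|^{3/4}}{|u|}
\]
has a finite positive limit.
\end{Lemma}

\begin{proof}
For large $\tau$, $u$ is bounded away from $\frac14$, and
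\[
(\log J)'=\frac{(1-u)^2P(v,u)}{4u-1}-q(u,v,1).
\]
By \eqref{values} the right side vanishes when $v=1$. It is therefore $O(e^{-3\tau})$, which is integrable.
\end{proof}

It remains to decide which value of $u_\infty$ occurs. Clearly $u_\infty=0$ if $u\le0$.

\begin{Lemma}\label{threshold}
There is a continuous function $\varphi\colon(0,1]\to(0,\frac14]$, with $\varphi(v)<v$ and $\varphi(1)=\frac14$, such that the solution starting at $(u_0,v_0)\in D$ has $u_\infty=0$, $\frac14$ or $1$ according as $u_0$ is less than, equal to, or greater than $\varphi(v_0)$.
\end{Lemma}

\begin{proof}
Let $D_c\subset D$ be the set of initial data with $u_\infty=c$. Where $u>\frac14$ we have $u'\ge f(u)\ge0$, so this region lies in $D_1$. For small $\delta$, the region $\{u<\frac18,\ v>1-\delta\}$ is forward invariant, because $f(\frac18)<0$ and $v'\ge0$. So it lies in $D_0$. Every orbit in $D_1$ or $D_0$ enters the corresponding region, and hence $D_0$ and $D_1$ are open in $D$. Since $(0,v_0)\in D_0$ and $(v_0,v_0)\in D_1$, the segment between these points meets $D_{1/4}$.

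It does so only once. For $v_0=1$ this is clear from $u'=f(u)$. For $v_0<1$, note that $(\frac14,1)$ is a hyperbolic saddle: its eigenvalues are $f'(\frac14)>0$, along the line $v=1$, and $-P(\frac14,1)<0$. By the stable manifold theorem exactly one orbit in $\{v<1\}$ converges to it, and $v$ is strictly increasing on that orbit.

Call the intersection point $(\varphi(v_0),v_0)$. By connectedness, the points of $D$ to its left lie in $D_0$ and those to its right lie in $D_1$. Both sets are open, so $\varphi$ is continuous.
\end{proof}

Thus the graph of $\varphi$ is the stable manifold of the saddle in $D$. On $\Sp^3$, the sets $D_0$, $D_{1/4}$ and $D_1$ correspond to the sets called $D_\infty$, $D_S$ and $D_{L_0}$ in \cite{H}.

\section{Bach flow on the nine geometries}\label{sec5}

Throughout this section $g$ is the solution given by Proposition~\ref{exist}, so that $\det g=\det h$. Limits are taken as $t\to\infty$.

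\subsection{$\R^3$, $\Hy^3$, $\R\times\Sp^2$ and $\R\times\Hy^2$}

\begin{Theorem}\label{symthm}
If $\widehat N=\R^3$ or $\Hy^3$, then $g$ is static. If $\widehat N=\R\times\Sigma$, where $\Sigma=\Sp^2$ or $\Hy^2$ and $g_\Sigma$ has curvature $\pm1$, then $g=f_1g_{\R^2}+f_2g_\Sigma$ with $f_1f_2$ constant and $f_2^2=f_2(0)^2+t/3$. In particular the curvature tends to zero in the latter case.
\end{Theorem}

\begin{proof}
In the first case $W=0$ by \eqref{weyl}, so $h$ minimizes the Weyl energy and $B=0$. In the second, invariance gives the form of $g$, and $f_1f_2$ is constant because the volume is. By \eqref{weyl}, $|W|^2=\frac43f_2^{-2}$. Varying $f_1$ in \eqref{var} gives $\partial_t\log f_1=-\frac16f_2^{-2}$, so $\partial_t(f_2^2)=\frac13$.
\end{proof}

\subsection{$\Nil$, $\Solv$ and $\Et$}

\begin{Theorem}\label{solvthm}
In a Milnor frame, the following hold.
\begin{itemize}
\item On $\Nil$, $g_{ii}=h_{ii}\big(1+\frac{11}3\lambda_3(0)^4\,t\big)^{a_i/22}$ with $(a_0,a_1,a_2,a_3)=(-1,3,3,-5)$.
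\item On $\Solv$, $g_{00},g_{22},g_{33}\to0$, $g_{11}\to\infty$ and $g_{22}/g_{33}\to1$.
\item On $\Et$, every $g_{ii}$ has a finite positive limit, and $g_{22}/g_{33}\to1$.
\end{itemize}
In each case the curvature tends to zero.
\end{Theorem}

\begin{proof}
On $\Nil$ we have $q=\lambda_3^4$, so \eqref{ode} reads $\partial_t\log g_{ii}=\frac16a_i\lambda_3^4$. Hence $\partial_t(\lambda_3^{-4})=\frac{11}3$. This gives the formula and shows that $\lambda_3\to0$.

On the other two groups $\lambda_1=0$, so \eqref{ode} shows that $g_{00}^3g_{11}$ is constant. Since $\det g$ is constant, so is $g_{22}g_{33}/g_{00}^2$. Thus $g$ is determined by $g_{00}$ and $|v|=g_{22}/g_{33}$, which satisfy
\begin{equation}\label{solvsys}
v'=2v(1-v^2)(2-v+2v^2),\qquad(\log g_{00})'=-\tfrac12(1-v)(1-v^3).
\end{equation}
On $\Solv$, $v$ starts in $[-1,0)$, so $v\to-1$ and $(\log g_{00})'\to-2$. This gives the stated limits, and $\lambda_2^2\le\lambda_3^2=1/(|v|g_{11})\to0$. On $\Et$, $1-v=O(e^{-3\tau})$, so $\log g_{00}$ converges. The limit metric has $\lambda_1=0$ and $\lambda_2=\lambda_3$, and is flat by \eqref{ric}.
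\end{proof}

\subsection{$\SL$ and $\Sp^3$}

On $\SL$ we always have $u_\infty=0$. On $\Sp^3$ the value of $u_\infty$ is given by Lemma~\ref{threshold}.

\begin{Theorem}\label{simplethm}
Let $\widehat N=\SL$ or $\Sp^3$. In a Milnor frame, $g_{22}/g_{33}\to1$, $g_{11}/g_{33}\to u_\infty$, and
\begin{itemize}
\item if $u_\infty=1$, then $g_{00}$ has a positive limit, and $g_{11},g_{22},g_{33}$ have a common finite positive limit;
\item if $u_\infty=\frac14$, then $g_{00}\to0$ and $g_{11},g_{22},g_{33}\to\infty$;
\item if $u_\infty=0$, then $g_{00},g_{11}\to0$, $g_{22},g_{33}\to\infty$, and $g_{33}-g_{22}=o(g_{11}^m)$ for every $m$.
\end{itemize}
In all three cases
\begin{equation}\label{riclim}
g_{33}\cdot(r_1,r_2,r_3)\to\tfrac12\eps_1\,(u_\infty,\ 2-u_\infty,\ 2-u_\infty).
\end{equation}
In particular the curvature tends to zero unless $u_\infty=1$, in which case the limit metric on $\Sp^3$ is round.
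\end{Theorem}

\begin{proof}
The ratios converge by Lemma~\ref{conv}, and the metric is recovered from $u$, $v$ and $g_{00}$ by
\begin{equation}\label{recover}
g_{11}=|u|\,g_{33},\qquad g_{22}=v\,g_{33},\qquad g_{00}\,|u|\,v\,g_{33}^3=\det h .
\end{equation}
If $u_\infty=1$, then $g_{00}$ has a positive limit by Lemma~\ref{integral}. If $u_\infty=\frac14$, then $(\log g_{00})'\to-\frac12q(\frac14,1,1)<0$, so $g_{00}\to0$. In both cases \eqref{recover} gives the other limits.

If $u_\infty=0$, then Lemma~\ref{integral} says that $g_{00}$ is asymptotic to a positive multiple of $|u|^{1/2}$. By \eqref{recover} so is $g_{11}$, while $g_{22}$ and $g_{33}$ are asymptotic to a positive multiple of $|u|^{-1/2}$. Moreover $(\log|u|)'\to P(1,0)=0$, so $|u|=e^{o(\tau)}$. Thus $1-v=o(|u|^m)$ for every $m$, which gives the estimate for $g_{33}-g_{22}=(1-v)g_{33}$.

Finally, \eqref{ric} gives
\[
g_{33}\cdot(r_1,r_2,r_3)=\frac1{2|u|v}\big(u^2-(1-v)^2,\ v^2-(1-u)^2,\ 1-(v-u)^2\big).
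\]
In all three cases $1-v=o(|u|)$, so replacing $v$ by $1$ changes this by $o(1)$. This proves \eqref{riclim}.
\end{proof}

\subsection{The limit spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist}, Lemma~\ref{threshold} and Theorems~\ref{symthm}--\ref{simplethm} give everything except the collapsed limits. For these we apply Lemma~\ref{collapse}, with $\mathcal V$ spanned by the shrinking directions:
\[
\begin{array}{c|cccccc}
\widehat N&\R\times\Sigma&\Nil&\Solv&\SL&\Sp^3,\ u_\infty=0&\Sp^3,\ u_\infty=\frac14\\ \hline
\mathcal V&T\R^2&e_0,e_3&e_0,e_2,e_3&e_0,e_1&e_0,e_1&e_0\\
X&\Sigma&\R^2&\R&\Hy^2&\Sp^2&\Sp^3\\
L&f_2&g_{11}&g_{11}&g_{33}&g_{33}&g_{33}
\end{array}
\]
In the group cases, $X$ is the space of left cosets of the closed connected subgroup with Lie algebra $\mathcal V$. Modulo $\mathcal V$, the adjoint action of this subgroup is trivial or rotates the plane of $e_2$ and $e_3$, and in the latter case $g_{22}/g_{33}\to1$. Hence $\lim g/L$ descends to a metric $g_X$, and the hypotheses of the lemma hold.

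The group $\bar\Gamma$ is discrete by (a) when $X$ is Euclidean. It is discrete by (b), applied to $h|_{\mathcal V}+\pi^*g_X$, when $X=\Hy^2$. It is finite by assumption when $X$ is a sphere. Its stabilizers are trivial on an open dense set, since it is a discrete group of isometries.
\end{proof}

\begin{Remark}\label{twist}
The finiteness assumption cannot be dropped. Let $N$ be the mapping torus of a rotation of $\Sp^2$ by an irrational multiple of $\pi$, let $M=\Sp^1\times N$, and let $p$ lie over a pole. For each $\delta>0$, finitely many powers of the rotation are $\delta$-dense in $\mathrm{SO}(2)$. By Theorem~\ref{symthm}, the translations that accompany these powers have lengths tending to zero, while the sphere expands. So the limit at $p$ is the ray $\R^2/\mathrm{SO}(2)$, which is not a surface. In the same way, for the Berger sphere with $4h_{11}=h_{22}=h_{33}$, the mapping torus of an irrational rotation about a Hopf fiber has the half-plane $\R^3/\mathrm{SO}(2)$ as a limit.
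\end{Remark}

\section{Explicit formulas and comparison with Ricci flow}\label{sec6}

The closed formulas and monotonicity statements of \cite{H} can also be read off from the equations above. Since $q\ge0$, the component $g_{00}$ never increases.

On $\Solv$ and $\Et$, it follows from \eqref{solvsys} that $g_{11}$ and $|v|$ are nondecreasing, and that $g_{33}^2=g_{22}g_{33}/|v|$ is nonincreasing. On $\Et$ we also have $(\log g_{22})'=\frac12(1-v)(3+2v+2v^2+5v^3)\ge0$. If $v\equiv-1$, then \eqref{ode} gives $g_{11}^2=h_{11}^2+4t$. If $|v|<1$, separating variables in \eqref{solvsys} gives
\[
(g_{22}g_{33})^{20}=\eta\,|v|^{-5}(1+v)^4(2-v+2v^2)^3
\]
for a constant $\eta$. In particular $g_{22},g_{33}\to(432\eta)^{1/40}$ on $\Et$.

The Berger metrics on $\Sp^3$ form the half-line $v=1$, $u>0$, where we now allow $u>1$. There $u'=f(u)$, the quantity $J$ is constant, and
\[
(\log g_{11})'=\tfrac12u^2(1-u)(5u-1),\qquad(\log g_{33})'=\tfrac12u^2(1-u)(1-3u).
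\]
So $g_{00}^2\to3^{-3/4}J$ when $u>\frac14$. The last equation is equivalent to $\partial_t(g_{33}^2)=\frac13(1-u)(1-3u)$. At the saddle this gives $g_{33}^2=h_{33}^2+t/16$; the corresponding formula in \cite{H} has $t/64$. For a general solution on $\Sp^3$ or $\SL$, the same equation holds up to an error $O((1-v)/u^2)=o(1)$. This yields the rates $g_{33}\sim\sqrt{t/3}$ when $u_\infty=0$, and $g_{33}\sim\sqrt t/4$ when $u_\infty=\frac14$.

Ricci flow on the same groups is also described by \eqref{sys}, with $P(x,y)$ replaced by $1+y-x$ \cite{GP}. On the line $v=1$ it reads $u'=u^2(1-u)$, which has no equilibrium between $0$ and $1$, and every left-invariant metric on $\Sp^3$ becomes round. For Bach flow the equation is $u'=u^3(1-u)(4u-1)$. The factor $4u-1$ is the source of the three different outcomes on $\Sp^3$.

\end{document}
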